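\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\etal}{\eta_{\rm l}}
\newcommand{\etar}{\eta_{\rm r}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Long-time behavior of the Weertman evolution equation with a multi-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the long-time behavior of the evolution equation associated with the Weertman equation, without assuming that the latter has a solution.
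For a Morse potential and a fractional Laplacian of any order, every front-like solution converges uniformly to a unique terrace of traveling fronts, which repel one another.
For the half-Laplacian, the $j$-th front is located at $c_jt+a_j\sqrt t+\lambda_j\ln t+\mathrm{const}+o(1)$.
The initial condition only affects the constants, through one shift for each distinct velocity.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
Let $\alpha\in(0,2)$ and let $\Lambda=|\partial_x|^\alpha$ be the operator with symbol $|k|^\alpha$. We consider
\begin{equation}\label{W}
 -\Lambda\eta+c\eta'=F'(\eta)\quad\text{on }\R,
\end{equation}
with unknowns $\eta$ and $c\in\R$. Its solutions are the traveling waves $\eta(x-ct)$ of
\begin{equation}\label{Wd}
 \partial_tu+\Lambda u=-F'(u),\qquad u(0,\cdot)=u_0.
\end{equation}
Throughout, $F\in C^3(\R)$ has two wells $\etal<\etar$:
\begin{equation}\label{Bistable}
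 F'(\etal)=F'(\etar)=0,\qquad F''(\etal)>0,\qquad F''(\etar)>0.
\end{equation}
For $\alpha=1$, \eqref{W} is the Weertman equation for a dislocation gliding at constant velocity~\cite{Rosakis}.
Josien~\cite[Th.~1.3]{Josien} proved that, \emph{if} it has an increasing solution joining $\etal$ to $\etar$, then this solution attracts the front-like solutions of~\eqref{Wd} at an exponential rate.

This hypothesis fails for an open set of potentials. When $F$ has further wells between $\etal$ and $\etar$, the dislocation may split into partial dislocations. It also fails for several identical dislocations in a periodic crystal. Our purpose is to remove the hypothesis and to find what replaces the traveling wave.

\paragraph{Traveling waves and terraces}
A \emph{front from $p$ to $q$}, where $p<q$, is a solution $(\eta,c)$ to~\eqref{W} with $\eta\in C^2(\R)$ nondecreasing, $\eta(-\infty)=p$ and $\eta(+\infty)=q$.
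A \emph{terrace} consists of \emph{platforms} $\etal=p_0<\dots<p_N=\etar$ and of fronts $(\eta_j,c_j)$ from $p_{j-1}$ to $p_j$ such that
\[
 c_1\le c_2\le\dots\le c_N.
\]
We set $b_j:=p_j-p_{j-1}$ and $\beta_j:=F''(p_j)$. The terrace is \emph{nondegenerate} if every $\beta_j$ is positive. A \emph{cluster} is a maximal set of indices with the same velocity. There are three questions to answer:
\begin{enumerate}
 \item[(i)] Is there a terrace, and is it unique?
 \item[(ii)] Does it attract the solutions to~\eqref{Wd}?
 \item[(iii)] Where are its fronts at time $t$?
\end{enumerate}

For the Laplacian, these questions go back to Fife and McLeod~\cite{Fife}; see~\cite{DGM,Polacik,GR1,GR2} for the modern theory. In that case, fronts with different velocities interact exponentially weakly, and stay at $c_jt+O(1)$.

For $\Lambda$, the case $N=1$ is well understood. Fronts were constructed in~\cite{CSM,Chmaj,Gui} under conditions on the shape of $F$. Their global stability was proved in~\cite{AK} for $\alpha>1$, in~\cite{Josien} for $\alpha=1$ (see also~\cite{GaoLiu}), and in~\cite{MNW} for bistable potentials and all orders. The main tool is Chen's squeezing technique~\cite{Chen}.

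The results we know of for $N\ge2$ concern periodic potentials and prepared initial conditions. Gonz\'alez and Monneau~\cite{GM} for $\alpha=1$, and then~\cite{DPV,DFV} for the other orders, derived a system of repelling particles in a singular limit; see also~\cite{PV}. The closest work is that of Cozzi, D\'avila and del Pino~\cite{CDD}. For an even periodic potential, they construct a solution made of $N$ layers that spread like $t^{1/(1+\alpha)}$. For $\alpha>1$, they locate the layers up to $o(1)$ and prove stability under small odd perturbations.

\paragraph{Main results}
Our first result concerns Question~(i).

\begin{theorem}\label{ThEx}
Assume that $F'$ has finitely many zeros in $[\etal,\etar]$. Then there exists a terrace. None of its platforms is a local maximum of $F$ and, if $\alpha\le1$, all of them are local minima. In particular, the terrace is nondegenerate if $F$ is a Morse function on $[\etal,\etar]$.
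\end{theorem}

Let $I_{\rm l}$ and $I_{\rm r}$ be the largest open intervals around $\etal$ and $\etar$ that contain no other zero of $F'$. We call $u_0\in L^\infty(\R)$, and the corresponding solution $u$, \emph{front-like} if $u_0$ takes its values in a compact subset of $(\inf I_{\rm l},\sup I_{\rm r})$ and
\[
 \limsup_{x\to-\infty}u_0(x)<\sup I_{\rm l},\qquad \liminf_{x\to+\infty}u_0(x)>\inf I_{\rm r}.
\]
This class contains the one of~\cite{Josien}. Given a nondegenerate terrace and $X\in\R^N$, we set
\[
 z_X(x):=\etal+\sum_{j=1}^N\big(\eta_j(x-X_j)-p_{j-1}\big).
\]
Each front has a \emph{mobility} $m_j:=\int\psi_j>0$, where $\psi_j$ is the solution to $\Lambda\psi_j+c_j\psi_j'+F''(\eta_j)\psi_j=0$ with $\int\psi_j\eta_j'=1$ that is given by Proposition~\ref{PropLin}. If $c_j=0$, then $m_j=b_j/\int(\eta_j')^2$. Let
\[
 \EE(x):=\frac{k_\alpha}{\alpha}\frac{x}{|x|^{1+\alpha}},
\]
with $k_\alpha$ as in~\eqref{DefLambda}; thus $\EE(x)=1/(\pi x)$ if $\alpha=1$. Finally, let $(a_j)$ be the unique solution, increasing on each cluster, to
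\begin{equation}\label{Defa}
 \frac{a_j}{1+\alpha}=m_j\sum_{k\ne j,\ c_k=c_j}b_k\,\EE(a_j-a_k).
\end{equation}
Our main result is the following.

\begin{theorem}\label{ThCv}
Assume that there is a nondegenerate terrace, as is the case for every Morse potential. Then it is the only one, up to translations of the profiles. There exists a curve $X(t)\in\R^N$, which depends only on $\alpha$ and on the terrace and its potential, such that
\begin{equation}\label{Leading}
 X_j(t)=c_jt+a_jt^{1/(1+\alpha)}+O\big(t^{\max(1-\alpha,0)}\ln^2t\big),
\end{equation}
and such that the following holds. For every front-like solution $u$, there are $K,\kappa>0$ and $\xi\in\R^N$, with $\xi_j=\xi_k$ whenever $c_j=c_k$, such that for large $t$
\begin{equation}\label{cv}
 \big\|u(t,\cdot)-z_{X(t)+\xi}\big\|_{L^\infty(\R)}\le K
 \begin{cases}
  \ee^{-\kappa t}&\text{if }N=1,\\
  t^{-\alpha}&\text{if }c_1<\dots<c_N,\\
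  t^{-\kappa}&\text{in all cases.}
 \end{cases}
\end{equation}
If $N=1$, then $X(t)=c_1t$ and $\kappa$ does not depend on $u_0$.
\end{theorem}

The case $N=\alpha=1$ is the convergence theorem of~\cite{Josien}. For the Weertman equation, we can answer Question~(iii) up to a vanishing error.

\begin{theorem}\label{ThLog}
In Theorem~\ref{ThCv}, let $\alpha=1$. If two velocities coincide, assume that $F\in C^4(\R)$. Then there are constants $\lambda_j$, $\zeta_j$ and $\kappa>0$ such that
\[
 X_j(t)=c_jt+a_j\sqrt t+\lambda_j\ln t+\zeta_j+O(t^{-\kappa}).
\]
If $j$ is alone in its cluster, then $a_j=0$ and
\begin{equation}\label{Deflambda}
 \lambda_j=\frac{m_j}{\pi}\sum_{k\ne j}\frac{b_k}{c_j-c_k}.
\end{equation}
In general, $\lambda_j+\frac1{2\pi}\big(\beta_j^{-1}-\beta_{j-1}^{-1}\big)$ is constant on each cluster.
\end{theorem}

In particular, if $N\geq 2$ and the velocities are distinct, then $\lambda_1<0<\lambda_N$. The bounded shifts of the local theory are therefore impossible. Our last result assumes nothing on $F$ beyond~\eqref{Bistable}.

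\begin{theorem}\label{ThAlt}
One of the following holds.
\begin{enumerate}
 \item[(a)] There is a front from $\etal$ to $\etar$, and it attracts all front-like solutions at an exponential rate.
 \item[(b)] There is $\delta>0$ such that, for every front-like solution, $\{x:\etal+\delta<u(t,x)<\etar-\delta\}$ contains an interval whose length tends to infinity with $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a Morse potential, a front from $\etal$ to $\etar$ exists if and only if $N=1$. Suppose for instance that there are exactly three wells. Let $c'$ and $c''$ be the velocities of the lower and upper fronts between adjacent wells. Theorems~\ref{ThEx} and~\ref{ThCv} show that a front from $\etal$ to $\etar$ exists if and only if $c'>c''$.
\end{remark}

\begin{remark}
Let $F'$ be periodic, which allows for an applied stress, and assume that two consecutive nondegenerate wells are joined by a front. Then $N$ vertical translates of this front form a terrace with a single cluster. By Theorem~\ref{ThCv}, all front-like solutions converge to translates of any one of them. Thus the solutions of~\cite{CDD} are globally stable up to translation, for every $\alpha$ and without symmetry. For $\alpha=1$, \eqref{Defa} says that the numbers $a_j\sqrt{\pi/(2m_1b_1)}$ are the zeros of the Hermite polynomial $H_N$.
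\end{remark}

\begin{remark}
Theorem~\ref{ThEx} is false for general smooth $F$. Let $\alpha=1$ and $F\ge F(\etal)=F(\etar)$, with equality at infinitely many points of $[\etal,\etar]$. Testing~\eqref{W} against $\eta_j'$ gives $c_j\int(\eta_j')^2=F(p_j)-F(p_{j-1})$. Hence $c_1\ge0\ge c_N$, and all the velocities of a terrace would vanish. But a standing front from $p$ to $q$ satisfies $F>F(p)=F(q)$ on $(p,q)$, by~\cite[Th.~1.2]{CSM}. So there is no terrace. We do not know whether a terrace with a degenerate intermediate platform is attracting; Theorem~\ref{ThCv} does not cover this case.
\end{remark}

\paragraph{Outline}
Section~\ref{SecNot} collects standard facts, and Section~\ref{SecFront} studies a single front.
In Section~\ref{SecEx}, we prove Theorem~\ref{ThEx} by letting the velocity in~\eqref{W} depend slowly on $x$, in the spirit of the self-similar viscosity of Dafermos~\cite{Dafermos}.
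In Section~\ref{SecRef}, we build one solution that follows the terrace. The ansatz uses a corrector of the kind introduced in~\cite{GM}, and the positions are modulated, as in~\cite{CDD}.
In Section~\ref{SecCv}, we prove Theorems~\ref{ThCv} and~\ref{ThAlt} by adapting the barriers of~\cite{Fife} and the squeezing of~\cite{Chen}. The key point is that two fronts of a cluster are coupled at the rate $1/t$, which is not integrable, whereas two clusters are coupled at the integrable rate $t^{-1-\alpha}$.
Theorem~\ref{ThLog} is proved in Section~\ref{SecLog}.

\section{Notations and definitions}\label{SecNot}

\paragraph{Notations}
We write $\|\cdot\|$ for the norm of $L^\infty(\R)$ and $|\cdot|$ for the maximum norm of $\R^N$. The positive constants $C$ and $c_*$ may change from line to line. We set
\[
 \nu:=\min(\alpha,1),\qquad\omega(x):=(1+|x|)^{-1-\alpha},
\]
so that $\omega(x-y)\le(1+|y|)^{1+\alpha}\omega(x)$. By comparison with spatially constant solutions, a front-like solution is bounded and eventually takes its values in any given neighborhood of $[\etal,\etar]$. We may thus assume that the derivatives of $F$ are bounded, and we fix $M\ge\|F''\|$.

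\paragraph{The operator $\Lambda$ and its kernels}
We have
\begin{equation}\label{DefLambda}
 \Lambda u(x)=k_\alpha\,{\rm p.v.}\!\int_\R\frac{u(x)-u(y)}{|x-y|^{1+\alpha}}\dd y,
\end{equation}
with $k_\alpha>0$ and $k_1=1/\pi$. The kernel of $\ee^{-t\Lambda}$ is $K_t(x)=t^{-1/\alpha}K_1(t^{-1/\alpha}x)$. Here $K_1$ is a smooth positive probability density with integrable derivatives, and $K_1(x)=k_\alpha|x|^{-1-\alpha}+O(|x|^{-1-2\alpha})$; see~\cite{Zolotarev}. Hence $K_s*\omega\le C(1+s)\omega$ and, for a Lipschitz curve $y(t)$ and $s\le t$,
\begin{equation}\label{Moving}
 K_{t-s}*\omega(\cdot-y(s))\le C(1+t-s)^{2+\alpha}\,\omega(\cdot-y(t)).
\end{equation}
For $\beta>0$, the kernel of $(\Lambda-c\partial_x+\beta)^{-1}$ is $G_\beta(x)=\int_0^\infty\ee^{-\beta t}K_t(x+ct)\dd t$. The times $t\ge|x|/(2|c|+2)$ give an exponentially small contribution. Expanding $K_t$ for the other times, we get
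\begin{equation}\label{Green}
 \int G_\beta=\frac1\beta,\qquad G_\beta(x)=\frac{k_\alpha}{\beta^2|x|^{1+\alpha}}\big(1+O(|x|^{-\nu})\big)\quad\text{for }|x|\ge1.
\end{equation}
If $\alpha=1$, then $K_t(x)=t/(\pi(t^2+x^2))$, and more precisely
\begin{equation}\label{Green2}
 G_\beta(x)=\frac1{\pi\beta^2x^2}+\frac{\rm const}{x^3}+O(x^{-4}).
\end{equation}

\paragraph{Regularity and comparison}
Bounded solutions are defined by the Duhamel formula, as in~\cite[Sec.~4]{Josien}. Each iteration of this formula gains any number $\sigma<\alpha$ of H\"older derivatives. Therefore, bounded solutions to~\eqref{Wd} are classical for $t>0$, and are bounded in $C^{2+\sigma}(\R)$ for $t\ge1$. The same regularity holds for bounded distributional solutions to~\eqref{W}. Likewise, a bounded solution to $\Lambda g-cg'+Vg=h$ belongs to $C^{1+\sigma}(\R)$ if $V$ and $h$ are bounded in $C^1$.

Let $w$ be a bounded solution to $\partial_tw+\Lambda w+Vw=g$, with $|V(t,x)|\le M$. We iterate the Duhamel formula for $\partial_t+\Lambda+M$, whose source $(M-V)w+g$ is nondecreasing in $w$. If $V\ge\beta$ for some $\beta\in\R$, this gives
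\begin{equation}\label{Upper}
 w^{\pm}(t)\le\ee^{-\beta t}K_t*w^\pm(0)+\int_0^t\ee^{-\beta(t-s)}K_{t-s}*g^\pm(s)\,\dd s
\end{equation}
for the positive and negative parts. If $w(0)\ge0$ and $g\ge0$, it gives
\begin{equation}\label{Lower}
 w(t)\ge\ee^{-Mt}K_t*w(0)+\int_0^t\ee^{-M(t-s)}K_{t-s}*g(s)\,\dd s,
\end{equation}
and in particular, with $c_*$ depending on $t>0$ and $R$,
\begin{equation}\label{Harnack}
 w(t,x)\ge c_*\,\omega(x-x_0)\int_{|y-x_0|\le R}w(0,y)\,\dd y.
\end{equation}
These estimates apply to differences of solutions to~\eqref{Wd}, which yields the comparison principle. They also apply to $\partial_xu$, so that every front satisfies $\eta'>0$.

\section{Asymptotes and linear stability of a front}\label{SecFront}

In this section, $(\eta,c)$ is a front from $p_-$ to $p_+$ with $\beta_\pm:=F''(p_\pm)>0$. We set
\[
 b:=p_+-p_-,\qquad V:=F''(\eta),\qquad L:=\Lambda-c\partial_x+V,\qquad L^*:=\Lambda+c\partial_x+V,
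\]
and $A:=(\beta_+^{-1}-\beta_-^{-1})/\pi$. Note that $L\eta'=0$.

\begin{lemma}\label{LemTail}
Let $g$ be a bounded solution to $Lg=h$ or to $L^*g=h$.
\begin{enumerate}
 \item[(i)] If $|h|\le C(1+|x|)^{-r}$ with $0<r\le1+\alpha$, then $|g|\le C(1+|x|)^{-r}$.
 \item[(ii)] If $h=0$, then, as $x\to\pm\infty$,
 \[
  g(x)=\frac{k_\alpha\int g}{\beta_\pm|x|^{1+\alpha}}+O\big(|x|^{-1-\alpha-\nu}\ln|x|\big).
 \]
 \item[(iii)] If moreover $\alpha=1$ and $F\in C^4$, there are constants $B_\pm$ such that
 \[
  g(x)=\frac{\int g}{\pi\beta_\pm}\Big(\frac1{x^2}+\frac{2A\ln|x|}{x^3}\Big)+\frac{B_\pm}{x^3}+O\big(x^{-4}\ln^2|x|\big).
 \]
\end{enumerate}
\end{lemma}

Applying (ii) to $\eta'$ and integrating gives a quantitative form of~\cite[Prop.~1.1]{Josien}: as $x\to\pm\infty$,
\begin{equation}\label{Asympt}
 \eta=p_\pm-\frac{b\,\EE}{\beta_\pm}+O\big(|x|^{-\alpha-\nu}\ln|x|\big),\qquad
 F'(\eta)=-b\,\EE+O\big(|x|^{-\alpha-\nu}\ln|x|\big).
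\end{equation}

\begin{proof}
The sign of $c$ plays no role, so we only consider $L$.

(i) Let $\beta:=\min(\beta_-,\beta_+)/2$ and $\tilde V:=\max(V,\beta)$. Then $\Lambda g-cg'+\tilde Vg=f$, where $f=h+(\tilde V-V)g$ obeys the same bound as $h$. Applying~\eqref{Upper} to $g(x-ct)$ and letting $t\to\infty$, we get $|g|\le G_\beta*|f|$. We conclude by~\eqref{Green}.

(ii) By reflection, it suffices to treat $x\to+\infty$. By (i), $|g|+\eta'\le C\omega$, whence $V-\beta_+=O(x^{-\alpha})$. We write $g=G*f$, with $G=G_{\beta_+}$ and $f=(\beta_+-V)g$. Then $|f|\le C\omega$, $f(y)=O(y^{-1-2\alpha})$ as $y\to+\infty$, and $\int f=\beta_+\int g$. The region $|y|\ge x/2$ contributes $O(x^{-1-2\alpha})$ to $\int G(x-y)f(y)\dd y$. For $|y|\le x/2$, we have
\[
 G(x-y)=k_\alpha\beta_+^{-2}x^{-1-\alpha}\big(1+O(x^{-\nu}+|y|/x)\big),
\]
and the claim follows.

(iii) By (ii) and~\eqref{Asympt}, we have $f=f_+y^{-3}+O(y^{-4}\ln y)$ as $y\to+\infty$, for some constant $f_+$. Moreover,
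\[
 f=f_-y^{-2}\one_{y<-1}+f_1,\qquad f_-=\frac{(\beta_+-\beta_-)\int g}{\pi\beta_-}=-A\beta_+\int g,
\]
with $f_1=O(|y|^{-3}\ln|y|)$ at infinity. The region $y>x/2$ contributes $f_+/(\beta_+x^3)+O(x^{-4}\ln x)$. By~\eqref{Green2}, the region $y<x/2$ contributes
\[
 \frac{\int f}{\pi\beta_+^2x^2}+\frac{\rm const}{x^3}+\frac1{\pi\beta_+^2}\int_{y<x/2}f(y)\Big(\frac1{(x-y)^2}-\frac1{x^2}\Big)\dd y+O(x^{-4}\ln x).
\]
The last bracket equals $2yx^{-3}+O(x^{-3}|y|\min(1,|y|/x))$. So $f_1$ contributes ${\rm const}\cdot x^{-3}+O(x^{-4}\ln^2x)$. Finally,
\[
 \int_1^\infty\frac1{r^2}\Big(\frac1{(x+r)^2}-\frac1{x^2}\Big)\dd r=-\frac{2\ln(1+x)}{x^3}+\frac1{x^2(1+x)},
\]
which yields the logarithmic term. Reflection changes the signs of both $A$ and $x$, so the formula is the same at $-\infty$.
\end{proof}

Let $S(t)$ denote the solution operator of $\partial_tw+Lw=0$ on $L^\infty(\R)$. The next proof follows the argument of Hairer and Mattingly~\cite{HM} for Harris' theorem.

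\begin{proposition}\label{PropLin}
There are $\kappa>0$ and a nonnegative $\psi\in C^1(\R)$, with $L^*\psi=0$, $\int\psi\eta'=1$ and $\psi+|\psi'|\le C\omega$, such that
\begin{equation}\label{Gap}
 \Big\|S(t)w-\eta'\int\psi w\Big\|\le C\ee^{-\kappa t}\|w\|.
\end{equation}
With $m:=\int\psi$, there is a bounded $\phi\in C^{1+\sigma}(\R)$, for all $\sigma<\alpha$, such that
\begin{equation}\label{Corrector}
 L\phi=1-m\eta',\qquad\phi(x)=\beta_\pm^{-1}+O(|x|^{-\alpha})\quad\text{as }x\to\pm\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\beta<\min(\beta_-,\beta_+)$, and take $C_1$ such that $C_1\beta\eta'\ge\beta-V$. Then $\ee^{-\beta t}+C_1(1-\ee^{-\beta t})\eta'$ is a super-solution. Thus $S:=S(1)$ satisfies $S1\le\ee^{-\beta}+C_1\eta'$.

Let $\gamma>0$ and $|w|\le\eta'+\gamma$. One of the two nonnegative functions $\eta'+\gamma\pm w$ has an integral over $[0,1]$ at least equal to $\int_0^1\eta'$. By~\eqref{Harnack} and $\eta'\le C\omega$, its image under $S$ is at least $2\epsilon\eta'$, where $\epsilon\in(0,1)$ is independent of $w$ and $\gamma$. The image of the other one is nonnegative. For one choice of sign, we therefore have
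\[
 |Sw\pm\epsilon\eta'|\le(1-\epsilon+\gamma C_1)\eta'+\gamma\ee^{-\beta}.
\]
With $\gamma:=\epsilon/(2C_1)$, the right-hand side is at most $\theta(\eta'+\gamma)$ for some $\theta<1$. Since $S\eta'=\eta'$, iteration gives $\|S(t)w-\ell(w)\eta'\|\le C\ee^{-\kappa t}\|w\|$. Here $\ell$ is a positive linear form such that $\ell\circ S(t)=\ell$ and $\ell(\eta')=1$.

The form $\ell$ is the limit in norm of the forms $w\mapsto(S(n)w)(0)/\eta'(0)$, which have integrable densities by~\eqref{Upper}. Hence $\ell(w)=\int\psi w$ with $0\le\psi\in L^1$. Moreover $|\ell(w)|=|\ell(Sw)|\le C\|w\|_{L^1}$, so $\psi$ is bounded. The invariance of $\ell$ gives $\int\psi Lw=0$ for all $w$ bounded in $C^2$, and so $L^*\psi=0$. Then $\psi'$ is bounded, $L^*\psi'=-V'\psi$, and Lemma~\ref{LemTail}(i) applies to $\psi$ and to $\psi'$.

By~\eqref{Gap}, the integral $\phi:=\int_0^\infty S(t)(1-m\eta')\dd t$ converges, and $L\phi=1-m\eta'$. If $\phi_0$ is smooth and equal to $\beta_\pm^{-1}$ for $\pm x\ge1$, then $L(\phi-\phi_0)=O((1+|x|)^{-\alpha})$. Lemma~\ref{LemTail}(i) gives~\eqref{Corrector}.
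\end{proof}

\section{Existence of a terrace}\label{SecEx}

We begin with two barriers, which only require~\eqref{Bistable}. Let $\delta>0$ be such that $F''>0$ within distance $\delta$ of $\etal$ and $\etar$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\theta'>0$ on $(0,1)$. We set
\[
 \underline u(x):=\etal-\delta+(\etar-\etal)\theta(x/\ell),\qquad\overline u:=\underline u+2\delta.
\]
Where $\underline u$ is within $\delta/2$ of one of its limits, $F'(\underline u)\le-c_*$. We choose $\ell$ so large that $|\Lambda\underline u|\le c_*$. Elsewhere, $\underline u'$ is bounded away from zero. Arguing likewise for $\overline u$, we find $C_0$ such that
\begin{equation}\label{Barriers}
 \Lambda\underline u-C_0\underline u'+F'(\underline u)\le0\le\Lambda\overline u+C_0\overline u'+F'(\overline u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThEx}]
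Let $q_1<\dots<q_n$ be points of $(\etal,\etar)$, one in each interval between consecutive zeros of $F'$. We take $\delta$ so small that $\etal+\delta<q_1$ and $q_n<\etar-\delta$.

\paragraph{Step 1}
For $\epsilon>0$, we solve
\begin{equation}\label{OU}
 \Lambda v-\epsilon xv'+F'(v)=0.
\end{equation}
The operator $-\Lambda+\epsilon x\partial_x$ generates the semi-group
\[
 P_tg(x)=(K_{s(t)}*g)(\ee^{\epsilon t}x),\qquad s(t)=\frac{\ee^{\alpha\epsilon t}-1}{\alpha\epsilon}.
\]
The map $\mathcal Tv:=\int_0^\infty\ee^{-Mt}P_t[Mv-F'(v)]\dd t$ preserves the order, and maps bounded nondecreasing functions to continuous nondecreasing functions. By~\eqref{Barriers}, the functions
\[
 v_-:=\underline u(\cdot-C_0/\epsilon)\quad\text{and}\quad v_+:=\overline u(\cdot+C_0/\epsilon+\ell)
\]
are a sub-solution and a super-solution to~\eqref{OU}, and $v_-\le v_+$. Thus $\mathcal Tv_-\ge v_-$ and $\mathcal Tv_+\le v_+$. The iterates $\mathcal T^kv_-$ increase to a continuous nondecreasing fixed point $v_\epsilon$, with $v_-\le v_\epsilon\le v_+$. It solves~\eqref{OU} in the sense of distributions.

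\paragraph{Step 2}
Pick $x_i^\epsilon$ such that $v_\epsilon(x_i^\epsilon)=q_i$. These points increase with $i$, and $|x_i^\epsilon|\le C_0/\epsilon+\ell$. By Helly's theorem, along a sequence $\epsilon\to0$,
\[
 \epsilon x_i^\epsilon\to c^i,\qquad v_\epsilon(\cdot+x_i^\epsilon)\to\eta^i\ \text{pointwise},\qquad x_{i+1}^\epsilon-x_i^\epsilon\to d_i\in[0,+\infty].
\]
Clearly $c^1\le\dots\le c^n$, and $(\eta^i,c^i)$ solves~\eqref{W} in the sense of distributions. The monotone function $\eta^i$ is equal almost everywhere to a $C^2$ function, hence it is $C^2$. It is not constant, because $\eta^i(0)=q_i$ and $F'(q_i)\neq0$. So it is a front, and its limits are zeros of $F'$.

If $d_i<\infty$, then $\eta^{i+1}$ is a translate of $\eta^i$, with the same velocity. If $d_i=\infty$, then $\eta^i\le q_{i+1}$ and $\eta^{i+1}\ge q_i$. In that case $\eta^i(+\infty)$ and $\eta^{i+1}(-\infty)$ are both equal to the only zero of $F'$ in $[q_i,q_{i+1}]$. Similarly, $\eta^1(-\infty)=\etal$ and $\eta^n(+\infty)=\etar$. After discarding repetitions, we have a terrace.

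\paragraph{Step 3}
Let $(\eta,c)$ be a front from $p$ to $q$, and suppose that $F'\le0$ just above $p$. We claim that $\alpha>1$ and $c<0$; compare with~\cite{GuiHuan}. Fix $x_2$ such that $F'(\eta)\le0$ and $\eta\le p+(q-p)/4$ on $(-\infty,x_2]$. For $x_1<x_2$, \eqref{W} and~\eqref{DefLambda} give
\begin{align*}
 &c\big(\eta(x_2)-\eta(x_1)\big)\le\int_{x_1}^{x_2}\Lambda\eta\\
 &\quad=k_\alpha\int_0^{x_2-x_1}\!\!\int_0^\infty\frac{[\eta(x_1+s)-\eta(x_1-r)]-[\eta(x_2+r)-\eta(x_2-s)]}{(r+s)^{1+\alpha}}\dd r\,\dd s.
\end{align*}
Both brackets are at most $C\min(1,r+s)$. Let $x_1\to-\infty$. If $\alpha>1$, dominated convergence shows that the right-hand side has a negative limit, so that $c<0$. If $\alpha\le1$, we note that the numerator is at most $-(q-p)/4$ for $r\ge r_0$, with $r_0$ independent of $x_1$. The strip $r\le r_0$ gives a bounded contribution. Thus the right-hand side tends to $-\infty$, which is absurd.

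Symmetrically, if $F'\ge0$ just below $q$, then $\alpha>1$ and $c>0$. For $\alpha\le1$, every platform is therefore a local minimum. For $\alpha>1$, a local maximum $p_j$ would give $c_j>0>c_{j+1}$, which is excluded.
\end{proof}

\section{A solution that follows the terrace}\label{SecRef}

We fix a nondegenerate terrace, and denote by $L_j,\psi_j,\phi_j,m_j,A_j$ the objects attached to the $j$-th front in Section~\ref{SecFront}. In this section, $\eta_j$, $\psi_j$, $\phi_j$ and their derivatives are evaluated at $x-X_j$ unless otherwise stated. For $X_1<\dots<X_N$, we set
\[
 d=d(X):=\min_j(X_{j+1}-X_j),\qquad\varepsilon=\varepsilon(d):=d^{-\alpha-\nu}\ln d.
\]
We introduce the stress $s_j$ exerted on the $j$-th front, the tail $r_j$ of the other fronts, and the velocity field $\VV$:
\begin{gather*}
 s_j(x):=-\sum_{k\ne j}b_k\EE(x-X_k),\qquad\VV_j(X):=c_j-m_js_j(X_j),\\
 r_j(x):=-\sum_{k<j}\frac{b_k}{\beta_k}\EE(x-X_k)-\sum_{k>j}\frac{b_k}{\beta_{k-1}}\EE(x-X_k).
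\end{gather*}
With $\theta$ as in Section~\ref{SecEx}, let $\theta_0:=1$, $\theta_N:=0$ and $\theta_j(x):=\theta\big(3\frac{x-X_j}{X_{j+1}-X_j}-1\big)$ for $0<j<N$. The functions $\chi_j:=\theta_{j-1}-\theta_j$ form a partition of unity, and $|x-X_k|\ge d/3$ on ${\rm supp}\,\chi_j$ for $k\neq j$. Our ansatz is
\[
 Z_X:=z_X+\sum_j\chi_j\,(s_j\phi_j-r_j)=z_X+O(d^{-\alpha}).
\]
By~\eqref{Asympt}, we have on ${\rm supp}\,\chi_j$
\begin{equation}\label{Cell}
 z_X=\eta_j+r_j+O(\varepsilon),\qquad\sum_{k\ne j}F'(\eta_k)=s_j+O(\varepsilon),\qquad Z_X=\eta_j+s_j\phi_j+O(\varepsilon).
\end{equation}
The last identity uses that, by~\eqref{Corrector}, $s_j\phi_j-r_j$ and $s_{j+1}\phi_{j+1}-r_{j+1}$ differ by $O(d^{-2\alpha})$ where $\chi_j\chi_{j+1}\ne0$.

On a cluster, \eqref{Defa} is the equation for the critical points of
\[
 \sum_j\frac{b_ja_j^2}{2(1+\alpha)m_j}+\sum_{j<k}b_jb_k\,\Phi(a_k-a_j),\qquad\Phi'=-\EE\ \text{on }(0,\infty).
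\]
This function is strictly convex and coercive on the cone of increasing vectors. Since $\Phi'(0^+)=-\infty$, its minimum is interior. Thus~\eqref{Defa} has exactly one increasing solution. We set $Y_j(t):=c_jt+a_jt^{1/(1+\alpha)}$, so that
\begin{equation}\label{Yapprox}
 \dot Y=\VV(Y)+O(t^{-\alpha}).
\end{equation}
For large $t$, the gap $d(Y(t))$ is of order $t^{1/(1+\alpha)}$ if two velocities coincide, and of order $t$ otherwise. In both cases, $\varepsilon(d(Y(t)))\le Ct^{-\nu}\ln t$.

We call a solution to~\eqref{Wd} \emph{monotone} if it is nondecreasing in $x$, with limits $\etal$ and $\etar$. By~\eqref{Upper}, this property is preserved in time.

\begin{proposition}\label{PropRef}
There are a monotone solution $U$ and a Lipschitz curve $X$, defined for $t\ge t_0$, such that~\eqref{Leading} holds and
\begin{gather}
 \|U(t)-Z_{X(t)}\|+|\dot X(t)-\VV(X(t))|\le C\varepsilon(d(X(t))),\label{RefA}\\
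 \partial_xU\le C\sum_k\omega(x-X_k(t)),\qquad\lim_{t\to\infty}\|\partial_xU(t)-\partial_xz_{X(t)}\|=0.\label{RefB}
\end{gather}
\end{proposition}

If $N=1$, we take $U=\eta_1(x-c_1t)$ and $X=c_1t$. For $N\ge2$, we need two lemmas.

\begin{lemma}\label{LemRes}
If $\dot X=\VV(X)$ and $d$ is large, then $\partial_tZ_X+\Lambda Z_X+F'(Z_X)=O(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\hat s_j:=\chi_js_j$ and $\hat r_j:=\chi_jr_j$. These functions are $O(d^{-\alpha})$. Their first two derivatives in $x$, and their derivatives in $X$, are $O(d^{-1-\alpha})$. We split the next integral at $|x-y|=1$ and at $|x-y|=d$, and use that $\phi_j$ is bounded and Lipschitz:
\[
 \Lambda(\hat s_j\phi_j)-\hat s_j\Lambda\phi_j=k_\alpha\,{\rm p.v.}\!\int\frac{(\hat s_j(x)-\hat s_j(y))\,\phi_j(y-X_j)}{|x-y|^{1+\alpha}}\dd y=O(\varepsilon).
\]
In the same way, $\Lambda\hat r_j=O(\varepsilon)$. Moreover $\dot X_j-c_j=O(d^{-\alpha})$, and $F''(z_X)=F''(\eta_j)+O(d^{-\alpha})$ on ${\rm supp}\,\chi_j$. By~\eqref{Corrector}, we obtain
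\[
 \big(\partial_t+\Lambda+F''(z_X)\big)(\hat s_j\phi_j-\hat r_j)=\hat s_j(1-m_j\eta_j')-F''(\eta_j)\hat r_j+O(\varepsilon).
\]
On the other hand, \eqref{W} and~\eqref{Cell} give
\begin{align*}
 \partial_tz_X+\Lambda z_X+F'(z_X)&=\sum_jm_js_j(X_j)\eta_j'+F'(z_X)-\sum_jF'(\eta_j)\\
 &=\sum_j\big(m_js_j(X_j)\eta_j'+F''(\eta_j)\hat r_j-\hat s_j\big)+O(\varepsilon).
\end{align*}
The quadratic remainder in $F'(Z_X)$ is $O(d^{-2\alpha})$. Summing up, we are left with $\sum_jm_j(s_j(X_j)-\hat s_j)\eta_j'+O(\varepsilon)$. This is $O(\varepsilon)$, since $|s_j(X_j)-\hat s_j(x)|\le Cd^{-1-\alpha}|x-X_j|$.
\end{proof}

\begin{lemma}\label{LemStep}
There are $T,\rho_*,C>0$ with the following property. Let $\dot X=\VV(X)$ on $[0,T]$, with $d=d(X(0))\ge1/\rho_*$. Let $U$ solve~\eqref{Wd}, with $\rho:=\|U(0)-Z_{X(0)}\|\le\rho_*$. Then $\|U(t)-Z_{X(t)}\|\le C(\rho+\varepsilon)$ on $[0,T]$, and there is $X^+$ such that
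\[
 |X^+-X(T)|\le C\rho,\qquad\|U(T)-Z_{X^+}\|\le\rho/2+C\varepsilon.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LemRes}, $w:=U-Z_{X(t)}$ solves $\partial_tw+\Lambda w+Vw=O(\varepsilon)$, with $V=\int_0^1F''(Z_X+sw)\dd s$. The first bound follows from~\eqref{Upper}.

Let $\ell_k:=\int\psi_k(x-X_k(0))w(0,x)\dd x=O(\rho)$. Fix $x_0$, and let $X_j(0)$ be the position closest to $x_0$. For $|x-x_0|\le d/4$ and $t\le T$, the potential $V$ differs by at most $C_T(\rho+d^{-\alpha})$ from
\[
 \tilde V:=F''\big(\eta_j(x-X_j(0)-c_jt)\big).
\]
Let $\tilde w$ solve $\partial_t\tilde w+\Lambda\tilde w+\tilde V\tilde w=0$, with $\tilde w(0)=w(0)$. For $t\le T$, the mass of $K_t$ outside $[-d/4,d/4]$ is at most $C_Td^{-\alpha}$. So~\eqref{Upper} gives
\[
 |w-\tilde w|(T,x_0)\le C_T\big(\rho(\rho+d^{-\alpha})+\varepsilon\big).
\]
We apply~\eqref{Gap} to $\tilde w$, and note that the functions $\eta_k'$, $k\ne j$, are $O(d^{-1-\alpha})$ at $x_0$. As $x_0$ is arbitrary, we get
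\[
 \Big\|w(T)-\sum_k\ell_k\eta_k'(\cdot-X_k(T))\Big\|\le C\ee^{-\kappa T}\rho+C_T\big(\rho(\rho+d^{-\alpha})+\varepsilon\big).
\]
We set $X^+:=X(T)-\ell$. Since $\partial_{X_k}Z_X=-\eta_k'+O(d^{-\alpha})$, the same bound holds for $\|U(T)-Z_{X^+}\|$. It remains to choose $T$ large, and then $\rho_*$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropRef}]
Let $t_0$ be large, $t_n:=t_0+nT$, $X^0:=Y(t_0)$ and $U(t_0):=z_{X^0}$. We define $X^{n+1}$ from $X^n$ by Lemma~\ref{LemStep}, as long as
\begin{equation}\label{Boot}
 \rho_n:=\|U(t_n)-Z_{X^n}\|\le\rho_*\quad\text{and}\quad|X^n-Y(t_n)|\le d(Y(t_n))/4.
\end{equation}
The constants below do not depend on $t_0$. By induction, $\rho_n\le2^{-n}\rho_0+C\varepsilon(d(Y(t_n)))$, and $\rho_0$ is small.

The function $\EE$ decreases on each half-line. Hence $\VV_j(X)\le\VV_j(Y)$ at an index where $X_j-Y_j$ is maximal, and the reverse inequality holds where it is minimal. Together with~\eqref{Yapprox}, this gives
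\[
 |X^{n+1}-Y(t_{n+1})|\le|X^n-Y(t_n)|+C\rho_n+Ct_n^{-\alpha}.
\]
Summing, we get $|X^n-Y(t_n)|\le Ct_n^{1-\nu}\ln^2t_n$. As $1-\nu<1/(1+\alpha)$, \eqref{Boot} holds for all $n$ if $t_0$ is large enough. The piecewise affine interpolation $X$ of the $X^n$ satisfies~\eqref{Leading} and~\eqref{RefA}.

The limit in~\eqref{RefB} follows by interpolation, since $\partial_x^2U$ is bounded. Let $\beta:=\min_j\beta_j/2$. We have $F''(U)\ge\beta$ outside a fixed distance from the $X_k(t)$, so that
\[
 (\partial_t+\Lambda+\beta)\partial_xU=(\beta-F''(U))\partial_xU\le C\sum_k\omega(x-X_k(t)).
\]
The first bound in~\eqref{RefB} holds at time $t_0$, and it propagates by~\eqref{Upper} and~\eqref{Moving}.
\end{proof}

\section{Convergence of the evolution equation to the terrace}\label{SecCv}

We fix $\beta\in(0,M]$ and $0<\delta_0<(\etar-\etal)/6$ such that $F''\ge\beta$ within distance $3\delta_0$ of $\etal$ and $\etar$. The \emph{width} $W(t)$ of a monotone solution $U$ is the length of the interval where $\etal+\delta_0\le U(t,\cdot)\le\etar-\delta_0$. The next lemma holds for every $F$ satisfying~\eqref{Bistable}.

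\begin{lemma}\label{LemTrap}
Let $U$ be a monotone solution on $[t_1-1,\infty)$, and $W:=W(t_1-1)$. Let $u$ be a solution with $u(t_1)\le U(t_1,\cdot+h)+\delta$, where $0\le\delta\le\delta_0$. Then, for $t\ge t_1$,
\[
 u(t)\le U\big(t,\cdot+h+C(1+W)^{1+\alpha}\delta\big)+\delta\ee^{-\beta(t-t_1)},
\]
where $C$ is independent of $U$, $u$ and $t_1$. The symmetric lower bound holds as well. Consequently, for every front-like solution $u$, there are $l$ and $t_1$ such that
\begin{equation}\label{Trap}
 U(t,x-l)-\delta_0\ee^{-\beta(t-t_1)}\le u(t,x)\le U(t,x+l)+\delta_0\ee^{-\beta(t-t_1)}\quad\text{for }t\ge t_1.
\end{equation}
\end{lemma}

\begin{proof}
We use~\eqref{Barriers}, with $\delta_0$ in place of $\delta$, to compare $U$ with translates of $\underline u(x-C_0t)$ and $\overline u(x+C_0t)$. This gives nested intervals $I(t)$, of length at most $C(2+W+t-t_1)$, outside of which $U$ is within $\delta_0$ of $\etal$ or $\etar$. The integral of $\partial_xU(t-1)$ over $I(t-1)$ is at least $4\delta_0$. By~\eqref{Lower},
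\[
 \partial_xU(t)\ge c_*(1+W+t-t_1)^{-1-\alpha}\quad\text{on }I(t),\ \text{for }t\ge t_1.
\]
Let $\delta(t):=\delta\ee^{-\beta(t-t_1)}$, and define $h(t)$ by $h(t_1)=h$ and
\[
 \dot h=c_*^{-1}(M+\beta)(1+W+t-t_1)^{1+\alpha}\delta(t).
\]
Inserting $U(t,x+h(t))+\delta(t)$ in~\eqref{Wd} leaves the residual
\[
 \dot h\,\partial_xU-\beta\delta(t)+F'(U+\delta(t))-F'(U).
\]
It is nonnegative if $x+h(t)\in I(t)$, by the choice of $\dot h$, and elsewhere because $F''\ge\beta$. The comparison principle gives the first claim.

Let now $u$ be front-like. By~\eqref{Upper}, $\limsup_{x\to-\infty}u(t,x)\le y(t)$, where $\dot y=-F'(y)$ and $y(0)=\max(\etal,\limsup_{-\infty}u_0)\in I_{\rm l}$. We have $y(t)\to\etal$. Similarly, $\limsup_{t\to\infty}\sup_xu\le\etar$. Thus $u(t_1)\le U(t_1,\cdot+h)+\delta_0$ for $t_1$ large and then $h$ large. The lower bound is similar, and~\eqref{Trap} follows.
\end{proof}

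\begin{proof}[Proof of Theorem~\ref{ThCv}]
Let $U$ and $X$ be given by Proposition~\ref{PropRef}. We decrease $\beta$ and $\delta_0$ so that $F''\ge\beta$ within distance $3\delta_0$ of every platform. Let $u$ be front-like, and let $l$ and $t_1$ be as in~\eqref{Trap}.

\paragraph{Step 1: cores}
Let $C_k(t):=[X_k(t)-R,X_k(t)+R]$. By~\eqref{RefA}, \eqref{RefB} and~\eqref{Trap}, we can choose $R$, $\sigma>0$ and $t_2\ge t_1$ such that the following holds for $t\ge t_2$ and $|h|\le l+2$. Outside the cores $C_k(t)$, the values $u(t,x)$ and $U(t,x+h)$ are within $2\delta_0$ of the same platform. The cores are disjoint, and $\partial_xU(t,x+h)\ge\sigma$ on them.

\paragraph{Step 2: isolating a cluster}
Fix a cluster $J$. Let $B$ be such that $B\ge1+2M|u(t,x)-U(t,y)|$ for all $t\ge t_2$, $x$ and $y$. Let $P$ solve
\[
 \partial_tP+\Lambda P+\beta P=B\sum_{k\notin J}\one_{C_k(t)},\qquad P(t_2)=\delta_0.
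\]
By~\eqref{Moving},
\[
 \delta_0\ee^{-\beta(t-t_2)}\le P\le C\ee^{-\beta t}+C\sum_{k\notin J}\omega(x-X_k(t)).
\]
Let $\Omega_J(t)$ be the set of points whose closest position $X_k(t)$ has its index in $J$. On this set, $P\le P_*(t)$, where $P_*:=C\ee^{-\beta t}$ if $J$ is the only cluster and $P_*:=Ct^{-1-\alpha}$ otherwise. We set $q(t):=2M\sigma^{-1}\int_t^\infty P_*$, and consider from now on times so large that $q\le1$. For $|h|\le l+1$, let
\[
 \overline w_h:=U(t,x+h-q(t))+P-u,\qquad\underline w_h:=u-U(t,x+h+q(t))+P.
\]
Let $w$ be one of these functions. Then $(\partial_t+\Lambda+V)(w-P)=|\dot q|\,\partial_xU$, where $V$ is a difference quotient of $F'$, and $V\ge\beta$ outside the cores. Let $\tilde V$ be equal to $\beta$ on the cores $C_k$ with $k\notin J$, and to $V$ elsewhere. We obtain
\begin{align}
 (\partial_t+\Lambda+\tilde V)w&=|\dot q|\,\partial_xU+(\tilde V-V)(w-P)+B\sum_{k\notin J}\one_{C_k}+(\tilde V-\beta)P\nonumber\\
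 &\ge\sum_{k\notin J}\one_{C_k}.\label{Super}
\end{align}
Indeed, this follows from the choice of $q$ on the cores of $J$, from the choice of $B$ on the other cores, and from $V\ge\beta$ elsewhere.

\paragraph{Step 3: squeezing}
Let $\overline h(t)$ be the smallest $h\in[-l-1,l+1]$ with $\overline w_h(t)\ge0$, and $\underline h(t)$ the largest one with $\underline w_h(t)\ge0$. They exist by~\eqref{Trap}. By~\eqref{Super}, $\overline h$ is nonincreasing and $\underline h$ is nondecreasing. We set $\Delta:=\overline h-\underline h$ and fix $j\in J$. At time $t$,
\begin{equation}\label{Sum}
 0\le\overline w_{\overline h}+\underline w_{\underline h}=U(t,x+\overline h-q)-U(t,x+\underline h+q)+2P.
\end{equation}
On $C_j$, this implies $\Delta\ge-2P_*/\sigma$. Since $\Delta$ is nonincreasing, we infer that $\Delta\ge0$.

Suppose that $\Delta(t)\ge4q(t)$. The right-hand side of~\eqref{Sum} is then at least $\sigma\Delta/2$ on $C_j$. So one of the two terms, say $\overline w_{\overline h}$, has an integral over $C_j$ at least equal to $R\sigma\Delta/2$. By~\eqref{Super}, \eqref{Lower} and~\eqref{Harnack},
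\[
 \overline w_{\overline h(t)}(t+1,x)\ge c_*\Delta(t)\,\omega(x-X_j)+c_*\sum_{k\notin J}\omega(x-X_k).
\]
For $k\in J$, \eqref{Leading} gives $(1+|X_k-X_j|)^{1+\alpha}\le Ct$, whence $\omega(x-X_k)\le Ct\,\omega(x-X_j)$. Let $\vartheta(t):=1$ if $J=\{j\}$, and $\vartheta(t):=1/t$ otherwise. As $\Delta$ is bounded, we deduce that
\[
 \overline w_{\overline h(t)}(t+1,x)\ge c_*\vartheta(t)\Delta(t)\sum_{k=1}^N\omega(x-X_k).
\]
By~\eqref{RefB}, this function remains nonnegative if $\overline h(t)$ is lowered by $\epsilon\vartheta(t)\Delta(t)$, for some fixed $\epsilon\in(0,1)$. In all cases, we have shown that
\[
 \Delta(t+1)\le\max\big\{(1-\epsilon\vartheta(t))\Delta(t),\,4q(t)\big\}.
\]
Therefore $\Delta$ decays exponentially if $N=1$, is $O(t^{-\alpha})$ if $J$ is a singleton, and is $O(t^{-\kappa})$ for some $\kappa>0$ in general.

\paragraph{Step 4: conclusion}
Let $h_J$ be the common limit of $\overline h$ and $\underline h$. On $\Omega_J(t)$,
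\[
 |u(t,x)-U(t,x+h_J)|\le C\big(\Delta(t)+q(t)\big)+P_*(t).
\]
We set $\xi_j:=-h_J$ for $j\in J$. On $\Omega_J(t)$, we have $U(t,x+h_J)=z_{X(t)+\xi}(x)+O(d(X(t))^{-\alpha})$, with no error if $N=1$. These sets cover $\R$, which proves~\eqref{cv}.

If $N=1$, we repeat the argument for $u(t+T,x+c_1T+\xi)$, with $T$ large. Lemma~\ref{LemTrap} now applies with $h=0$. Hence $l$, $R$, $\sigma$, $\epsilon$ and $\kappa$ no longer depend on $u_0$.

Finally, we apply~\eqref{cv} to two nondegenerate terraces and to the same $u$. In the frame of $X_j(t)$, the solution converges to a translate of $\eta_j$. By~\eqref{cv} for the second terrace, this nonconstant limit is also a translate of one of its profiles. A profile determines its velocity, so the two terraces coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAlt}]
Let $U$ be any monotone solution. If $W(t)\to\infty$, then (b) holds with $\delta=\delta_0/2$, by~\eqref{Trap}. Otherwise, $W(t_n)$ is bounded along a sequence $t_n\to\infty$. Let $x_n$ be defined by $U(t_n,x_n)=(\etal+\etar)/2$. We shall construct a front from $\etal$ to $\etar$; then (a) follows from Theorem~\ref{ThCv}.

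Fix $s\ge0$, and let $v(t,x):=U(t+s,x)$. Let $\overline H$ be the set of $h$ such that $v(t)\le U(t,\cdot+h)+o(1)$ uniformly in $x$, as $t\to\infty$. Let $\underline H$ be the set defined by the reverse inequality. These sets are closed, and they are nonempty by~\eqref{Trap}. For $h'<h$ and $R$ large, independent of $n$,
\begin{equation}\label{Mass}
 \int_{|x-x_n|\le R}\big(U(t_n,x+h)-U(t_n,x+h')\big)\dd x\ge4\delta_0(h-h').
\end{equation}
It follows that $\underline h:=\max\underline H\le\overline h:=\min\overline H$.

Suppose that $\underline h<\overline h$. By~\eqref{Mass}, along a subsequence, one of the functions $U(t_n,\cdot+\overline h)-v(t_n)$ and $v(t_n)-U(t_n,\cdot+\underline h)$ has an integral over $|x-x_n|\le R$ that is bounded away from zero. Say it is the first one. For fixed $T\ge1$, \eqref{Upper} and~\eqref{Harnack} give
\[
 U(t_n+T,\cdot+\overline h)-v(t_n+T)\ge c_T\,\omega(\cdot-x_n)-o(1).
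\]
We compare $U$ with solutions to $\dot y=-F'(y)$ by means of~\eqref{Upper}. This shows that $U(t_n+T,x)$ is within $2\delta_0\ee^{-\beta T}$ of $\etal$ or $\etar$ for $|x-x_n|\ge R_T$. As $\partial_x^2U$ is bounded, we have $\partial_xU\le C\ee^{-\beta T/2}$ there, after increasing $R_T$. Thus, for $\epsilon>0$ small and independent of $n$,
\[
 v(t_n+T)\le U(t_n+T,\cdot+\overline h-\epsilon)+C\epsilon\ee^{-\beta T/2}+o(1).
\]
The proof of Lemma~\ref{LemTrap} shows that $W(t_n+T-1)\le CT$. By that lemma, and letting $n\to\infty$,
\[
 \overline h-\epsilon+C\epsilon\,T^{1+\alpha}\ee^{-\beta T/2}\in\overline H.
\]
For large $T$, this contradicts the definition of $\overline h$. Hence $\underline h=\overline h=:h(s)$.

A subsequence of $U(t_n+\cdot,x_n+\cdot)$ converges to an entire solution $\tilde U$. It satisfies $\partial_x\tilde U>0$ and $\tilde U(t+s,x)=\tilde U(t,x+h(s))$. By the implicit function theorem, $h$ is differentiable, and $\partial_t\tilde U=h'(0)\partial_x\tilde U$. So $\tilde U(0,\cdot)$ is a front. Its limits are zeros of $F'$ within $\delta_0$ of $\etal$ and $\etar$, hence they are equal to $\etal$ and $\etar$.
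\end{proof}

\section{Positions of the fronts for the Weertman equation}\label{SecLog}

We now take $\alpha=1$ and set $\mu_j:=m_j/\pi$. If the velocities are distinct, then~\eqref{RefA} and~\eqref{Leading} give $\dot X_j=c_j+\lambda_j/t+O(t^{-2}\ln^2t)$, with $\lambda_j$ as in~\eqref{Deflambda}. This proves Theorem~\ref{ThLog} in that case.

We henceforth assume that two velocities coincide and that $F\in C^4$. The error in~\eqref{RefA} is then of order $t^{-1}\ln t$, which is not integrable. We improve on it by testing the equation against $\psi_j$.

Let $\tau:=\sqrt t$. We write $f\simeq g$ if $f-g={\rm const}/t+O(t^{-1-\epsilon})$ for some $\epsilon>0$. Fix a cluster $J$ and $j\in J$, and let $D_k:=X_k-X_j$. By~\eqref{Leading},
\begin{equation}\label{Dk}
 D_k=\begin{cases}(a_k-a_j)\tau+O(\ln^2t)&\text{if }k\in J,\\(c_k-c_j)t+O(\tau)&\text{if }k\notin J.\end{cases}
\end{equation}
We use the variable $y=x-X_j(t)$, and set
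\[
 w:=U-\eta_j,\qquad\NN:=F'(U)-F'(\eta_j)-F''(\eta_j)w.
\]

\begin{lemma}\label{LemProj}
We have
\[
 \int\psi_j\NN\,\dd y\simeq\mu_j\sum_{k\in J\setminus\{j\}}b_k\Big(-\frac1{D_k}+\frac{(A_k-A_j)\ln\tau}{D_k^2}\Big).
\]
If $J=\{j\}$, the constant implicit in $\simeq$ is given by~\eqref{Deflambda}.
\end{lemma}

We first show how this lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{ThLog}]
In the variable $y$, we have
\[
 \partial_tw+L_jw=(\dot X_j-c_j)(\eta_j'+\partial_yw)-\NN.
\]
Let $x_j:=X_j-\int\psi_jw$, so that $x_j=X_j+O(\tau^{-1})$. Testing against $\psi_j$ gives the exact identity
\[
 \dot x_j=c_j+\int\psi_j\NN-(\dot X_j-c_j)\int\psi_j\,\partial_yw.
\]
Since $\psi_j'\in L^1$, we may replace $U$ by $Z_X$ in the last integral, at the cost of an error $O(t^{-1}\ln t)$. As $\psi_j$ and the $\eta_k'$ are $O(\omega)$, this integral equals $s_j(X_j)\int\psi_j\phi_j'+O(t^{-1}\ln t)$. By~\eqref{Dk}, \eqref{Defa} and~\eqref{RefA},
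\begin{equation}\label{Stress}
 s_j(X_j)=-\frac{a_j}{2m_j\tau}+O(t^{-1}\ln^2t),\qquad\dot X_j-c_j=\frac{a_j}{2\tau}+O(t^{-1}\ln^2t).
\end{equation}
Thus $\dot x_j-c_j\simeq\int\psi_j\NN$, and the implicit constant vanishes if $a_j=0$. For $J=\{j\}$, we conclude by Lemma~\ref{LemProj}.

In general, we set $y_j:=x_j-c_jt+A_j\ln\tau$. Then $y_k-y_j=D_k+(A_k-A_j)\ln\tau+O(\tau^{-1})$ for $k\in J$. The logarithmic terms of Lemma~\ref{LemProj} are thereby absorbed: for some constants $g_j$,
\[
 \dot y_j=\mu_j\sum_{k\in J\setminus\{j\}}\frac{b_k}{y_j-y_k}+\frac{g_j}t+O(t^{-1-\epsilon}).
\]
We already know that $h_j:=y_j-a_j\tau=O(\ln^2t)$. Linearizing and using~\eqref{Defa}, we get
\[
 t\dot h=-\mathsf Mh+g+O(t^{-\epsilon}),\qquad(\mathsf Mh)_j:=\mu_j\sum_{k\in J\setminus\{j\}}\frac{b_k(h_j-h_k)}{(a_j-a_k)^2}.
\]
The matrix $\mathsf M$ is symmetric and nonnegative for the scalar product with weights $b_j/\mu_j$, and its kernel consists of the constant vectors. Let $\bar g$ be the weighted mean of $g$. Diagonalizing $\mathsf M$, we find that $h_j=\bar g\ln t+{\rm const}+O(t^{-\kappa})$ for some $\kappa>0$. This is the claimed expansion, with $\lambda_j=\bar g-A_j/2$.
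\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemProj}]
Let $H(y)$ be the step function equal to $p_k$ between $D_k$ and $D_{k+1}$, with $D_0=-\infty$ and $D_{N+1}=+\infty$. Let $H_j(y)$ be equal to $p_{j-1}$ for $y<0$ and to $p_j$ for $y>0$, and let $\beta(y):=F''(H_j(y))$. We decompose
\[
 \NN=-\beta\,(H-H_j)+\tilde\NN.
\]
The first term contributes
\[
 -\sum_{k>j}b_k\beta_j\int_{D_k}^{+\infty}\psi_j+\sum_{k<j}b_k\beta_{j-1}\int_{-\infty}^{D_k}\psi_j.
\]
By Lemma~\ref{LemTail}(iii) and~\eqref{Dk}, an index $k\notin J$ gives $\mu_jb_k/((c_j-c_k)t)+O(t^{-3/2})$. An index $k\in J\setminus\{j\}$ gives a term
\[
 \simeq-\mu_jb_k\Big(\frac1{D_k}+\frac{A_j\ln\tau}{D_k^2}\Big).
\]
It remains to prove that
\begin{equation}\label{Goal}
 \int\psi_j\tilde\NN\simeq\sum_{k\in J\setminus\{j\}}\frac{\mu_jb_kA_k\ln\tau}{D_k^2},
\end{equation}
with a vanishing constant if $J=\{j\}$. We set $R:=\tau^{4/5}$ and split the line into four regions. We use~\eqref{RefA}, \eqref{Cell} and~\eqref{Asympt} throughout.

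\paragraph{The region $|y|\le R$}
By~\eqref{Stress}, $w=-a_j\phi_j/(2m_j\tau)+O(\tau^{-6/5})$. Moreover, $\tilde\NN=\frac12F'''(\eta_j)w^2+O(\tau^{-3})$. The contribution is ${\rm const}\cdot a_j^2\tau^{-2}+O(\tau^{-11/5})$.

\paragraph{The regions $|y-D_k|\le R$, for $k\in J\setminus\{j\}$}
With $\eta_k$ evaluated at $y-D_k$, we have
\[
 \tilde\NN=F'(\eta_k)-\beta\,(\eta_k-H)+O(\tau^{-1}),\qquad\psi_j=\frac{\mu_j}{\beta D_k^2}\big(1+O(\tau^{-1/5})\big).
\]
The integral of $|\tilde\NN|$ is $O(\ln\tau)$. By~\eqref{Asympt}, the integrals of $F'(\eta_k)$ and of $\eta_k-H$ are respectively ${\rm const}$ and $-b_kA_k\ln R+{\rm const}$, up to errors $O(R^{-1}\ln R)$. The contribution is therefore $\simeq\mu_jb_kA_k\ln R/D_k^2$.

\paragraph{The rest of the region $|y|\le\tau^{3/2}$}
Let $S(y):=-\sum_{k\in J}b_k/(\pi(y-D_k))$. Up to errors $O(R^{-2}\ln\tau)$,
\[
 U=H+\frac{S}{F''(H)},\qquad\eta_j=H_j-\frac{b_j}{\pi\beta y},
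\]
and consequently $\tilde\NN$ is equal to
\[
 n(y):=S(y)\Big(1-\frac{\beta}{F''(H)}\Big)+\frac{b_jF'''(H_j)(H-H_j)}{\pi\beta y}.
\]
The errors contribute $O(R^{-3}\ln\tau)=O(\tau^{-12/5}\ln\tau)$. The function $n$ vanishes where $H=H_j$; in particular, it vanishes on the whole region if $J=\{j\}$. On its support, $|y|\ge c_*\tau$. We may thus replace $\psi_j$ by $\mu_j/(\beta y^2)$, at the cost of an error $O(\tau^{-3}\ln^2\tau)$.

After the change of variables $y=\tau\zeta$, we have $\tau^{-2}$ times the integral of a piecewise rational function of $\zeta$. This function vanishes near $0$, is $O(|\zeta|^{-3})$ at infinity, and has one-sided simple poles at the points $D_k/\tau$, $k\in J\setminus\{j\}$. The intervals of radius $R/\tau$ around the poles are removed, and $|\zeta|\le\tau^{1/2}$. Such an integral is the sum of a multiple of $\ln(\tau/R)$, of a smooth function of the $D_k/\tau$, and of an error $O(R/\tau)$. The right and left residues of $n$ at $D_k$ differ by
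\[
 -\frac{b_k}\pi\Big(1-\frac\beta{\beta_k}\Big)+\frac{b_k}\pi\Big(1-\frac\beta{\beta_{k-1}}\Big)=\beta\,b_kA_k.
\]
In view of~\eqref{Dk}, the contribution is $\simeq\sum_{k\in J\setminus\{j\}}\mu_jb_kA_k\ln(\tau/R)/D_k^2$.

\paragraph{The region $|y|\ge\tau^{3/2}$}
Here $|\tilde\NN|\le C\tau^{-1}+C\sum_k(1+|y-D_k|)^{-1}$ and $\psi_j\le Cy^{-2}$. The contribution is $O(\tau^{-5/2})$.

\medskip
Adding the four contributions yields~\eqref{Goal}.
\end{proof}

\end{document}
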